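\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Lattices from fields with mostly real embeddings]
{On Distances in Lattices from Number Fields with More Real than Complex Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when $1$ is a shortest vector in the lattice of integers of a number field of signature $(s,t)$. We show that if $t<s/2$, then every integral generator $\alpha\ne0,\pm1$ of the field is longer than $1$, and that this range is best possible. In the same range we determine the minimum distance for all fields without proper subfields of small degree, and for $t\le0.45s$ we determine it for all fields. The best previous range was about $t\le 0.104s$.
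\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\K$ be a number field of degree $n=s+2t$, with real embeddings $\sigma_1,\dots,\sigma_s$ and complex embeddings $\tau_1,\overline\tau_1,\dots,\tau_t,\overline\tau_t$. Its ring of integers $\Z_\K$ is a lattice in $\R^s\times\C^t$, with
$$
\|\alpha\|_\K^2=\sum_{i=1}^s\sigma_i(\alpha)^2+\sum_{j=1}^t|\tau_j(\alpha)|^2 .
$$
Following Dubickas, Sha and Shparlinski~\cite{DSS}, put
$$
m_\K(\alpha)=\frac{\|\alpha\|_\K^2}{s+t},\qquad m(\alpha)=m_{\Q(\alpha)}(\alpha),\qquad
m(\K)=\min_{\alpha\in\Z_\K\setminus\{0\}}m_\K(\alpha).
$$
Thus $m(\K)\le m_\K(1)=1$, and equality means that the minimum distance of the lattice is $\sqrt{s+t}$.

By~\cite[Theorem~3.3]{DSS}, one has $m(\K)=1$ when $s$ is large and $t\le0.096\sqrt{s/\log s}$. Dubickas~\cite{Dub} then used a lower bound for the Mahler measure to prove that $m_\K(\alpha)>1$ for all $\alpha\in\Z_\K\setminus\{0,\pm1\}$ when $s\ge0.828n$, that is, for $t$ up to about $0.104s$. This is the strongest earlier result that we know.

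In the other direction, a root $\alpha$ of $x^4+x^2-1$ generates a field of signature $(2,1)$ and has $m(\alpha)=0.951367\ldots$. Adjoining totally real numbers gives, for each $t\ge1$, fields of signature $(2t,t)$ with $m(\K)<1$; see~\cite[Table~4.1 and Lemma~2.9]{DSS}. So the most that one can hope for is the range $t<s/2$.

\subsection{The approach}

We work with the conjugates of $\alpha^2$, and use the integrality of their discriminant and of their resultants with five fixed polynomials. The use of resultants goes back to Smyth~\cite{Smy}. Orloski, Sardari and Smith~\cite{OSS} combined it with the concavity of the logarithmic energy to bound the limiting mean trace of totally positive algebraic integers, and we follow this idea.

Two further difficulties arise here. First, about half of the conjugates may lie anywhere in the plane, so our comparison measure needs a two-dimensional part. We construct it by a rational conformal map, as is done for random normal matrices~\cite{BH,Byun}. Second, we need a result in every degree. For this we smooth the point masses, a standard device (see~\cite{FRL}), with kernels fitted to the comparison measure. The loss is then recovered from the Odlyzko--Poitou bounds for discriminants.

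\subsection{Outline of the main results}

Suppose that $t<s/2$ and $\alpha\in\Z_\K\setminus\{0,\pm1\}$. In Theorem~\ref{thm:main} we prove that $m_\K(\alpha)>1$ if $\K=\Q(\alpha)$, or if $\alpha^2$ has degree at least $2100$, or if $t\le0.45s$. No lower bound on $s$ is needed. This has the following consequences (Corollaries~\ref{cor:alpha} and~\ref{cor:K}).
\begin{itemize}
\item Every algebraic integer $\alpha\neq0,\pm1$ with more real than non-real conjugates has $m(\alpha)>1$.
\item We have $m(\K)=1$ if $t<s/2$ and $\K$ has no proper subfield of degree $d$ with $3\le d<2100$. This covers, for example, fields of prime degree.
\item We have $m(\K)=1$ for \emph{every} field with $t\le0.45s$.
\end{itemize}
The quartic example shows that $t<s/2$ is optimal in the first two statements. For arbitrary fields we fall short of the optimal range. When $0.45s<t<s/2$, we show only that all vectors shorter than $1$, in all these fields together, come from one finite set of algebraic integers. We do not prove that this set is empty.

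\section{Preliminaries}

\subsection{Energies and discriminants}

For finite positive measures $\mu,\mu'$ with compact support in $\C$, write
$$
U_\mu(w)=\int\log|w-z|\,d\mu(z),\qquad I(\mu,\mu')=\int U_\mu\,d\mu',\qquad I(\mu)=I(\mu,\mu).
$$
If $\mu$ and $\mu'$ have the same mass and finite energy, then by~\cite[Lemma~I.1.8]{ST}
\begin{equation}\label{eq:energy}
2I(\mu,\mu')\ge I(\mu)+I(\mu').
\end{equation}

\begin{lemma}\label{lem:disc}
Let $D$ be the discriminant of a number field of degree $d\ge3$ with $r>d/2$ real embeddings. Then
$$
d^{-1}\log|D|\ge3.1082+r/d-8.32\,d^{-2/3}.
$$
For $d=3,4,5,6,7$ one has $|D|\ge49,\ 725,\ 4511,\ 92779,\ 2306599$, respectively.
\end{lemma}

\begin{proof}
Poitou~\cite{Poi} shows unconditionally that, for any signature and any $y>0$,
$$
\frac{\log|D|}d\ge\gamma_0+\log4\pi+\frac rd-\frac{12\pi}{5d\sqrt y}-\frac y5\Bigl(\frac72\zeta(3)+\frac{\pi^2r}{3d}\Bigr),
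$$
where $\gamma_0$ is Euler's constant. Use $r\le d$ in the last term and optimise $y$. The minimal discriminants for $d\le7$ are listed in~\cite{Odl}.
\end{proof}

Let $\lambda_d$ be the resulting lower bound for $d^{-1}\log|D|$. For $d\le7$ it comes from the second statement. For $d\ge8$ it comes from the first, with the least $r>d/2$ such that $r\equiv d\pmod2$.

From now on, decimals used as parameters or as bounds are exact. The other decimals are rounded values of explicit elementary expressions.

\subsection{Some explicit measures}

The first construction is a classical one from weighted potential theory; compare~\cite{OSS,ST}. Take an interval $J=[x_0-2\gamma,x_0+2\gamma]$ and finitely many pairs $(e_i,p_i)$ with $e_i>0$ and $p_i\in\R\setminus J$. Define $\zeta=\zeta(w)$ by $w=x_0+\gamma(\zeta+\zeta^{-1})$ and $|\zeta|\le1$. Put $\zeta_i=\zeta(p_i)$, $S_i=\sqrt{(x_0-p_i)^2-4\gamma^2}$ and
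$$
\ell=\sum_i\frac{e_i\operatorname{sgn}(x_0-p_i)}{S_i},\qquad T=\sum_ie_i\Bigl(\frac{|x_0-p_i|}{S_i}-1\Bigr).
$$

\begin{lemma}\label{lem:int}
The measure
$$
d\mu=\frac1\pi\sqrt{4\gamma^2-(x-x_0)^2}\,\sum_i\frac{e_i}{S_i|x-p_i|}\,dx
$$
on $J$ has mass $T$, and
\begin{equation}\label{eq:Uint}
U_\mu(w)=T\log\frac{\gamma}{|\zeta|}+2\ell\gamma\Re\zeta-2\sum_ie_i\log|1-\zeta_i\zeta|.
\end{equation}
The function $V(x)=U_\mu(x)+\sum_ie_i\log|x-p_i|$ is concave on the component of $\R\setminus\{p_i\}$ that contains $J$. With $x=x_0+2\gamma\cos\varphi$, the moments $\mu_k=\int\cos k\varphi\,d\mu$ are $\mu_1=-\ell\gamma-\sum_i e_i\zeta_i$ and $\mu_k=-\sum_i e_i\zeta_i^k$ for $k\ge2$. Finally,
$$
I(\mu)=T^2\log\gamma-2\sum_{k\ge1}\mu_k^2/k .
$$
\end{lemma}

\begin{proof}
Let $S(w)=\sqrt{(w-x_0)^2-4\gamma^2}$, with $S(w)\sim w$ at infinity. The function
$$
\ell-\sum_i\frac{e_i}{w-p_i}\Bigl(1-\frac{S(w)}{S(p_i)}\Bigr)
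$$
is bounded and holomorphic off $J$, and is $T/w+O(w^{-2})$ at infinity. Its jump across $J$ shows that it equals $\int d\mu(x)/(w-x)$. Hence $\mu$ has mass $T$, and $V'$ is continuous near $J$ and equal to $\ell$ on $J$. Off $J$ each term of $V$ is concave, so $V$ is concave.

On $J$ we have $|x-p_i|=\gamma|1-\zeta_i\zeta|^2/|\zeta_i|$. Thus the difference of the two sides of~\eqref{eq:Uint} is constant on $J$. It is harmonic elsewhere and vanishes at infinity, so it is zero. The remaining claims follow from~\eqref{eq:Uint} and the expansion
$\log|w-x|=\log(\gamma/|\zeta|)-2\Re\sum_{k\ge1}k^{-1}\zeta^k\cos k\varphi$.
\end{proof}

For the second construction, set
$$
N=7.5,\quad u=0.853,\quad v=0.505,\quad r_1=1.974,\quad r_0=r_1u^2,\quad E=r_1-r_0,
$$
$$
f(p)=r_1\,\frac{N+p}{N-p}\,\frac{p-v}{p+v}\Bigl(\frac{p+u}{p+1}\Bigr)^2,\qquad
R(p)=r_1\frac{u^2-p^2}{1-p^2}=r_1-\frac E{1-p^2}.
$$
Then $r_0=1.436300$. Further, put
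\begin{gather*}
a_0=R(v)=1.252231,\qquad a_\infty=R(N)=1.983732,\\
\xi=f(1)=0.728807,\qquad q=\frac{Ef'(1)}{2f(1)}=0.458812,\\
\Psi(p)=r_1-\Re\frac E{1+p}+a_\infty\log\Bigl|\frac{N+p}{N-p}\Bigr|+a_0\log\Bigl|\frac{p-v}{p+v}\Bigr|+q\log\Bigl|\frac{p-1}{p+1}\Bigr|.
\end{gather*}

\begin{lemma}\label{lem:drop}
The function $f$ maps $\Re p>0$ conformally onto the exterior, in the Riemann sphere, of a closed Jordan domain
$$
\cD\subset\{w:\ r_0\le|w|\le r_1,\ |\arg w|\ge58^\circ\}
$$
which is symmetric about $\R$. Let $\nu_0$ be the measure on $\cD$ with area density $1/(2\pi|w|)$, and let
$$
H_0(w)=a_0\log|w|+q\log|w-\xi|+U_{\nu_0}(w).
$$
Then $\nu_0$ has mass $T_0=a_\infty-a_0-q=0.272689$. With a constant $B_0=0.6064698$, we have
\begin{equation}\label{eq:H0}
H_0(w)=|w|-B_0\quad(w\in\cD),\qquad H_0(f(p))=\Psi(p)-B_0\quad(\Re p>0),
\end{equation}
and $H_0(-r)\le r-B_0$ for all $r>0$.
\end{lemma}

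\begin{proof}
As $y$ runs from $0$ to $\infty$, the modulus $|f(iy)|=R(iy)$ increases from $r_0$ to $r_1$, and
$$
\pi-\arg f(iy)=2\Bigl(\arctan\frac yv-\arctan\frac yu+\arctan y-\arctan\frac yN\Bigr).
$$
Since $v<u<1<N$, this angle is positive and at most $2\arcsin\frac{N-v}{N+v}<122^\circ$. So $f$ maps the boundary of the half-plane injectively onto a Jordan curve in the stated region, traversed clockwise. As $f$ has just one pole in the half-plane, the first claim follows from the argument principle.

Define $\widetilde H=|w|$ on $\cD$ and $\widetilde H(f(p))=\Psi(p)$ outside $\cD$. We have $\Psi(iy)=R(iy)$, so $\widetilde H$ is continuous across $\partial\cD$. Partial fractions give $Rf'/f=2\,\partial\Psi/\partial p$. Thus $2w\,\partial\widetilde H/\partial w$ equals $R(p)$ outside $\cD$ and $|w|$ inside, so the gradient is also continuous across $\partial\cD$. Therefore $\widetilde H$ and $H_0$ have the same distributional Laplacian. Their difference is harmonic of at most logarithmic growth, hence is a constant $B_0$. Letting $p\to N$ gives the mass of $\nu_0$ and
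$$
B_0=r_1-\frac E{N+1}-a_\infty\log\frac{r_1(N+u)^2}{(N+1)^2}+(a_\infty-a_0)\log\frac{N+v}{N-v}-q\log\frac{N+1}{N-1}.
$$

Finally, $\cD\cap\R=[-r_1,-r_0]$. The points $-r=f(p)$ with $0<r<r_0$ and with $r>r_1$ correspond to $0<p<v$ and to $p>N$, respectively. At these points
$$
\frac d{dr}H_0(-r)=\frac{R(p)}r=\frac{(N-p)(1+p)}{(N+p)(1-p)}\cdot\frac{(u-p)(v+p)}{(u+p)(v-p)}.
$$
Both factors exceed $1$ in the first range and lie in $(0,1)$ in the second. This gives the last claim.
\end{proof}

\subsection{The auxiliary function}

Let $\nu_1$ be the measure of Lemma~\ref{lem:int} for the interval $J_1=[0.2872,0.84]$ and the pairs
$$
(e_i,p_i)=(1.247,\,0),\quad(0.2,\,1),\quad(0.026,\,4/3).
$$
Let $\nu_2$ be the measure for $J_2=[1.2,1.483]$ and the first two of these pairs. Their masses and centres of mass are
$$
T_1=0.244192,\quad T_2=0.026747,\quad\bar x_1=0.548334,\quad\bar x_2=1.329188 .
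$$
Put $U_j=U_{\nu_j}$ and $\nu=\nu_0+\nu_1+\nu_2$, so that $\nu$ has mass $M=0.543628$. Define
$$
F(w)=1.247\log|w|+0.2\log|w-1|,\qquad H=F+U_\nu,
$$
$$
A=2.4048,\qquad B=0.5907.
$$
We use the points $x_1,x_2,x_3,x_4$ and the values in Table~\ref{tab:pot}, which come from~\eqref{eq:Uint} and~\eqref{eq:H0}. Note that
\begin{equation}\label{eq:dist}
|x-w|\ge\max\{1.2,\ 0.848x\}\qquad(x\ge0,\ w\in\cD).
\end{equation}

\begin{lemma}\label{lem:real}
We have $H(x)\le2x-A$ for $x>0$. For $x>1$ we also have $H(x)\le1.5x-1.65$ and $H(x)\le x-0.725$.
\end{lemma}

\begin{proof}
Write $U_0(x)=U_0(x_1)+U_0'(x_1)(x-x_1)+\Theta(x)(x-x_1)^2$. Newton interpolation of $U_0$ at the nodes $x_1,x_1,0,\xi,\xi$ gives
$$
\Theta(x)=-0.00157-0.00196x+0.00005x(x-\xi)+\vartheta(x)\,x(x-\xi)^2 ,
$$
where $|\vartheta(x)|\le T_0/(5\cdot1.2^5)<0.022$ for $x\ge0$, by~\eqref{eq:dist}. Hence
\begin{equation}\label{eq:Theta}
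-0.0052\le\Theta(x)\le0\qquad(0\le x\le1).
\end{equation}
By Jensen's inequality, $-U_j''(x)\ge T_j/(x-\bar x_j)^2$ for $x\notin J_j$ and $j=1,2$. So $U_2-0.026\log(4/3-x)$ is concave on $(0,1)$. The same holds for $F+U_1+0.026\log(4/3-x)$, by Lemma~\ref{lem:int}. In view of~\eqref{eq:Theta}, the function $H$ lies on $(0,1)$ below its tangent at $x_1$. This tangent lies below $2x-A$ there.

On $(1,\infty)$ the function $F+U_2$ is concave, and we claim that $U_0+U_1$ is too. Indeed,
$$
U_0''(x)=-\int\Re(x-w)^{-2}\,d\nu_0(w)\le0.38/x^2
$$
by~\eqref{eq:dist}, while $-U_1''(x)\ge0.244/(x-0.54)^2$. This suffices for $x\le2.5$. For $x\ge2.5$ we have $|w|\le0.8x$ on $\cD$, so $-\Re(x-w)^{-2}\le0.28|x-w|^{-2}$ and $U_0''(x)\le0.11/x^2$, which again suffices.

Thus $H$ is concave on $(1,\infty)$. The tangents at $x_2$ and $x_4$ give the first and third bounds. The second follows from the first if $x\le1.5$, and from the tangent at $x_3$ if $x\ge1.5$.
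\end{proof}

\begin{lemma}\label{lem:cplx}
We have $H(w)\le|w|-B$ for all $w\in\C$.
\end{lemma}

\begin{proof}
Let $\eta=0.2\,\delta_1+\nu_1+\nu_2$, where $\delta_1$ is the unit mass at $1$. Put
\begin{gather*}
G=H-H_0=(1.247-a_0)\log|w|+U_\eta(w)-q\log|w-\xi|,\\
Y(w)=\int\frac{x\,d\eta(x)}{|w-x|^2}-\frac{q\xi}{|w-\xi|^2}.
\end{gather*}
For $w=re^{i\varphi}$ we have
\begin{equation}\label{eq:G}
\frac{\partial G}{\partial\varphi}=Y(w)\Im w,\qquad\frac{d^2G(-r)}{d(\log r)^2}=rY(-r).
\end{equation}
Let $\psi(x)=x/(x+1/2)$, $C=\int\psi\,d\eta$ and $C_j=\int x^j\psi^2\,d\eta$. From the mass and first moment of $\eta$ and the first two derivatives of $U_\eta$ at $-1/2$, we find
$$
C=0.278274,\quad C_{-1}=0.219330,\quad C_0=0.168609,\quad C_1=0.146010.
$$
By the Cauchy--Schwarz inequality, the integral in $Y(w)$ is at least $C^2/Z(w)$, where $Z(w)=C_{-1}|w|^2-2C_0\Re w+C_1$. Consequently,
$$
Z(w)|w-\xi|^2\,Y(w)\ge0.00409|w|^2-0.00012\max\{\Re w,0\}-0.0077 .
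$$
It follows that
\begin{equation}\label{eq:Y}
Y(w)\ge0\quad(|w|\ge1.4),\qquad rY(-r)\ge-0.0008\quad(1.2\le r\le1.4).
\end{equation}

Consider $\partial H/\partial\varphi=\partial U_\eta/\partial\varphi+\partial U_0/\partial\varphi$ in the upper half-plane. The first term is non-negative. The second is continuous on $\C$ and vanishes on $\R$ and at infinity. On $\cD$ their sum is $\partial G/\partial\varphi\ge0$, and off $\cD$ it is harmonic. By the minimum principle, the sum is non-negative in the whole upper half-plane. So, by symmetry, $\max_{|w|=r}H(w)=H(-r)$.

Now $H$ is the potential of a positive measure of mass $1.447+M<2$, with an atom of mass $1.247$ at $0$. So $\max_{|w|=r}H(w)$ is a convex function of $\log r$ with slopes between $1.247$ and $2$. It therefore suffices to bound $H(-r)-r$ for $1.2\le r\le2$.

In this range, $G(-r)+0.0004(\log^+(1.4/r))^2$ is convex in $\log r$, by~\eqref{eq:G} and~\eqref{eq:Y}. Since $G(-1.2)=0.0157562$ and $G(-2)=0.0157181$, we get $G(-r)\le0.015767$. Lemma~\ref{lem:drop} now gives $H(-r)\le r-B_0+0.015767<r-B$.
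\end{proof}

\begin{lemma}\label{lem:I}
We have $I(\nu)\ge-0.00311$. The densities of $\nu_1$ and $\nu_2$ are at most $1.23/(\pi\sqrt x)$ and $0.48/(\pi\sqrt x)$, respectively.
\end{lemma}

\begin{proof}
Differentiating~\eqref{eq:H0} on $\cD$ gives
$$
|w|=a_0+\frac{qw}{w-\xi}+\int\frac{w\,d\nu_0(z)}{w-z}.
$$
Integrating against $\nu_0$ and symmetrising the double integral, we obtain
$$
\int|w|\,d\nu_0=T_0(a_0+q+T_0/2)-q\xi U_0'(\xi)=0.4737011 .
$$
Hence, by~\eqref{eq:H0},
$$
I(\nu_0)=\int|w|\,d\nu_0-B_0T_0-a_0U_0(0)-qU_0(\xi)=0.0216066 .
$$
Lemma~\ref{lem:int} gives $I(\nu_1)=-0.131082$, $I(\nu_2)=-0.002075$ and
\begin{align*}
\int(x-x_1)\,d\nu_1&=0.0000233,&\int(x-x_1)^2\,d\nu_1&=0.0049917,\\
\int(x-x_2)\,d\nu_2&=0.0007352,&\int(x-x_2)^2\,d\nu_2&=0.0001548 .
\end{align*}
From~\eqref{eq:Theta} we get $I(\nu_0,\nu_1)\ge0.048829$. On $J_2$ we have $U_0''\ge-0.19$ and $U_1''\ge U_1''(1.2)>-0.68$. So Taylor's formula at $x_2$ gives $I(\nu_0+\nu_1,\nu_2)\ge0.005393$. Adding the three energies and twice these two bounds proves the first claim.

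The density of $\nu_1$ multiplied by $\pi\sqrt x$ has the form
$$
W(x)=\sqrt{\frac{(x-0.2872)(0.84-x)}x}\ \frac{P(x)}{(1-x)(4/3-x)},
$$
where $P$ is a real quadratic with a root in $(1,4/3)$. Thus, in the interior of $J_1$,
$$
-2(\log W)''\ge\frac1{(x-0.2872)^2}+\frac1{(0.84-x)^2}-\frac1{x^2}-\frac2{(1-x)^2}>0.
$$
Indeed, for $x\le0.46$ the first term exceeds the last two together. For $x\ge0.46$ the first exceeds the third and the second exceeds the fourth. At $x=0.573$ we have $W<1.2265$ and $|W'/W|<0.005$, so $W<1.23$ on $J_1$.

For $\nu_2$, use the inequality $\sqrt{4\gamma^2-(x-x_0)^2}\le2\gamma|x-p_i|/S_i$. It bounds the corresponding product by $2\gamma\sqrt{1.483}\sum_i e_i/S_i^2<0.48$.
\end{proof}

\subsection{Smoothing of point masses}

Let $\theta\in\C\setminus\{0,1\}$. A \emph{smoothing} of $\theta$ is a compactly supported probability measure $\omega$ with continuous potential, such that $U_\omega(w)\ge\log|w-\theta|$ for all $w$. Given a weight $c>0$, define
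$$
\cE(\omega)=I(\nu,\omega)+F(\theta)-\frac c2\Bigl(I(\omega)-\frac12\log|\theta|\Bigr),
$$
and put
$$
L_{\C}(c)=\frac12\log(2c)-\frac34,\qquad L(c,\rho)=\log\frac{2c}\rho-\frac32-\frac c{2\rho},\qquad L_{\R}(c)=L(c,1.23).
$$

\begin{lemma}\label{lem:smooth}
Let $c>0$ and $\theta\in\C\setminus\{0,1\}$.
\begin{enumerate}
\item[(a)] There is a smoothing of $\theta$ with $\cE(\omega)\le|\theta|-B-\frac c2L_{\C}(c)$.
\item[(b)] If $\theta>0$, there is a smoothing with $\cE(\omega)\le H(\theta)-\frac c2L(c,\rho)$, where $\rho=1.23$. If $\theta\ge1.2$ and $c\le0.14$, one may also take $\rho=0.48$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_0=\sqrt\theta$. We construct a probability measure $\omega'$ with continuous potential $U_{\omega'}(z)\ge\log|z-z_0|$, and let $\omega$ be its image under $z\mapsto z^2$. Since $U_\omega(z^2)=U_{\omega'}(z)+U_{\omega'}(-z)$, the measure $\omega$ is a smoothing of $\theta$, and
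\begin{equation}\label{eq:push}
I(\omega)\ge I(\omega')+\log2+\tfrac12\log|\theta|.
\end{equation}

(a) Let $\omega'$ be uniform on the disc with centre $z_0$ and radius $h=\sqrt{c/2}$. Then $I(\omega')=\log h-1/4$ and $\int|w|\,d\omega=|\theta|+c/4$. As $\int F\,d\omega\ge F(\theta)$, Lemma~\ref{lem:cplx} gives
$$
I(\nu,\omega)+F(\theta)\le\int H\,d\omega\le|\theta|+c/4-B.
$$
Together with~\eqref{eq:push}, this proves (a).

(b) With the principal branch of the square root, let
$$
g(z)=\log\Bigl|\frac{1+\sqrt{1-z^2}}z\Bigr|-\Re\sqrt{1-z^2}+|\Im z|.
$$
Differentiation shows that $g(z)+\log|z|$ is subharmonic. Its Riesz measure is carried by $\R$ and has density $\pi^{-1}\bigl(1-\sqrt{\max\{0,1-x^{-2}\}}\bigr)$. The function $g$ vanishes at infinity and on $\R\setminus(-1,1)$. On $(-1,1)$ it is positive, with integral $\pi/2$. By the Poisson formula, $0\le g(z)\le1/(2|\Im z|)$.

Put $h=c/(2\rho)$ and
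$$
g_h(z)=\max\Bigl\{g\Bigl(\frac{z-z_0}h\Bigr)-h,\ 0\Bigr\},\qquad
\Gamma=\frac1{\pi h}\int_\R g_h(x)\,dx\le\frac12 .
$$
The function $\log|z-z_0|+g_h(z)$ is continuous and subharmonic, and $g_h$ has compact support. So this function is the potential of a compactly supported probability measure $\omega'$. On the open set where $g_h>0$, this measure is $dx/(\pi h)$ on the real line. Therefore
$$
I(\omega')=U_{\omega'}(z_0)+\int g_h\,d\omega'=\log(2h)-1-h+\Gamma .
$$
For $w\in\cD$ we have $|\Im\sqrt w|\ge\sqrt{r_0}\sin29^\circ>1/2$, so $g_h(\pm\sqrt w)=0$. The density bounds of Lemma~\ref{lem:I} now give
$$
I(\nu,\omega)-U_\nu(\theta)=\int\bigl(g_h(\sqrt x)+g_h(-\sqrt x)\bigr)\,d(\nu_1+\nu_2)(x)\le\frac{2\rho}\pi\int_\R g_h(x)\,dx=c\,\Gamma .
$$
In the case $\rho=0.48$ we use here that $z_0-h>\sqrt{0.84}$, so that $\nu_1$ does not contribute. By~\eqref{eq:push}, we obtain $\cE(\omega)\le H(\theta)-\frac c2(\log(4h)-1-h-\Gamma)$, which proves (b).
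\end{proof}

\section{Main results}

\subsection{Algebraic integers with many positive conjugates}

Let $\beta$ be an algebraic integer of degree $d\ge3$ with conjugates $\theta_1,\dots,\theta_d$, of which $\theta_1<\dots<\theta_l$ are the positive ones. For integers $0\le k\le l$ put
$$
\Sigma(k)=\sum_{i=1}^d(|\theta_i|-1)+\sum_{i=1}^k(\theta_i-1),
$$
and extend $\Sigma$ to $[0,l]$ by linear interpolation. Let $M'=M-0.136=0.407628$ and $c=M'/d$, and define
\begin{align*}
b_d&=0.00036\,d+\frac{M'}2\Bigl(\lambda_d+\frac{L_{\R}(c)+L_{\C}(c)}2\Bigr),\\
\kappa_d&=0.8141-\frac c2\bigl(L_{\C}(c)-L_{\R}(c)\bigr),\qquad
\varepsilon_d=\frac c2\bigl(L(c,0.48)-L_{\R}(c)\bigr)>0.
\end{align*}

\begin{theorem}\label{thm:beta}
If $l>d/2$, then
\begin{equation}\label{eq:S1}
\Sigma(y)\ge b_d+\kappa_d(y-d/2)\qquad(0\le y\le l).
\end{equation}
If, moreover, $1\le k\le l$ and $\theta_k\ge1.2$, then
\begin{equation}\label{eq:S2}
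\Sigma(k)\ge b_d+\kappa_d(k-d/2)+\varepsilon_d+2\theta_k-A-H(\theta_k).
\end{equation}
\end{theorem}

\begin{proof}
It suffices to prove~\eqref{eq:S1} for an integer $y=k$. We use the irreducible polynomials
$$
Q_1=2w-1,\qquad Q_2=w^2+w-1,\qquad Q_4=w^4+w^3+w^2-3w+1 .
$$
The roots of $Q_2$ and $Q_4$ are the squares of the quartic numbers in~\cite[Table~4.1]{DSS}. These two polynomials have discriminants $5$ and $-331$. Exactly half of the roots of each are positive, so $\beta$ is not among their roots. The sum of the moduli of the roots, with the positive roots counted twice, is less than $2.854102$ for $Q_2$ and less than $5.879831$ for $Q_4$.

Give the roots $\theta$ of $Q_1,Q_2,Q_4$ the weights $c_\theta=c_1,c_2,c_4$, respectively, where
$$
c_1=0.006,\qquad c_2=0.036,\qquad c_4=0.0145,
$$
and give each conjugate of $\beta$ the weight $c_\theta=c$. The weights add up to $M$. Choose smoothings $\omega_\theta$ for these weights. For $\theta_1,\dots,\theta_k$ and the positive roots of the $Q_j$, use Lemma~\ref{lem:smooth}(b) with $\rho=1.23$. For the other points, use Lemma~\ref{lem:smooth}(a).

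We have $I(\omega_\theta,\omega_{\theta'})\ge U_{\omega_{\theta'}}(\theta)\ge\log|\theta-\theta'|$. So~\eqref{eq:energy}, applied to $\nu$ and $\sum c_\theta\omega_\theta$, gives
\begin{equation}\label{eq:key}
\begin{split}
2\sum_\theta c_\theta\cE(\omega_\theta)\ge I(\nu)&+2\sum_\theta c_\theta F(\theta)+\frac12\sum_\theta c_\theta^2\log|\theta|\\
&+\sum_{\theta\ne\theta'}c_\theta c_{\theta'}\log|\theta-\theta'|.
\end{split}
\end{equation}
Group the terms by minimal polynomials. The norms, resultants and discriminants that appear are non-zero integers, and $Q_1$ is the only polynomial that is not monic. The discriminant of $\beta$ is a multiple of that of $\Q(\beta)$, to which Lemma~\ref{lem:disc} applies. Hence the right side of~\eqref{eq:key} is at least
$$
I(\nu)-2c_1(1.447+M)\log2+\tfrac32c_1^2\log2+c_2^2\log5+c_4^2\log331+c^2d\lambda_d .
$$
Bound the left side of~\eqref{eq:key} by Lemmas~\ref{lem:smooth} and~\ref{lem:real}, and move the terms of $Q_1,Q_2,Q_4$ to the right. Their net contributions there are at least
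\begin{align*}
2c_1\bigl(A-1-(1.447+M)\log2\bigr)+c_1^2\bigl(\tfrac32\log2+L_{\R}(c_1)\bigr)&>0.000116,\\
2c_2(A+B-2.854102)+c_2^2\bigl(\log5+L_{\R}(c_2)+L_{\C}(c_2)\bigr)&>0.003948,\\
2c_4(2A+2B-5.879831)+c_4^2\bigl(\log331+2L_{\R}(c_4)+2L_{\C}(c_4)\bigr)&>0.001174 .
\end{align*}
Together with $I(\nu)\ge-0.00311$, they add up to more than $0.002128$. Dividing by $2c$, we obtain
\begin{align*}
\Sigma(k)\ge{}&k(A-2)+(d-k)(B-1)+\frac{0.002128\,d}{2M'}\\
&+\frac c2\bigl(d\lambda_d+kL_{\R}(c)+(d-k)L_{\C}(c)\bigr).
\end{align*}
The first two terms add up to $-0.00225d+0.8141(k-d/2)$, and the third exceeds $0.00261d$. This proves~\eqref{eq:S1}.

For~\eqref{eq:S2}, note that $c<0.14$. Repeat the argument with $\rho=0.48$ at $\theta_k$, and keep $H(\theta_k)$ in place of its bound $2\theta_k-A$.
\end{proof}

\begin{lemma}\label{lem:const}
For all $d\ge3$ we have $\kappa_d>0.7$ and $b_d+\kappa_d/2>0$. Moreover, $b_d+\kappa_d/2>0.12$ for $10\le d\le18$, and $b_d>0$ for $d\ge2100$.
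\end{lemma}

\begin{proof}
We have
\begin{align*}
\tfrac12\bigl(L_{\R}(c)+L_{\C}(c)\bigr)&=-1.3817-\tfrac34\log d-0.0829/d,\\
L_{\C}(c)-L_{\R}(c)&=1.0591+\tfrac12\log d+0.1657/d .
\end{align*}
Thus $0.7<\kappa_3\le\kappa_d<0.82$. For $d\le9$ the lemma follows from Table~\ref{tab:small}. For $d\ge10$ we use $\lambda_d\ge3.6082+1/(2d)-8.32d^{-2/3}$ and $0.026+0.051\log d\le0.07d^{1/3}$ to get
\begin{equation}\label{eq:Phi}
b_d+\kappa_d/2\ge0.00036d+\bigl(0.86-0.153\log d-1.77d^{-2/3}\bigr).
\end{equation}
The expression in brackets is concave in $\log d$. It exceeds $0.12$ at $d=10$ and at $d=18$, and it is positive at $d=100$.

The function $0.00036d-0.153\log d$ has its minimum at $d=425$, and this minimum exceeds $-0.773$. So for $d\ge100$ the right side of~\eqref{eq:Phi} exceeds $0.087-1.77d^{-2/3}>0$. Finally, the right side increases for $d\ge425$ and exceeds $0.43$ at $d=2100$, which gives the last claim.
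\end{proof}

\subsection{Fields with more real than complex embeddings}

\begin{theorem}\label{thm:main}
Let $\K$ be a number field of signature $(s,t)$ with $t<s/2$, and let $\alpha\in\Z_\K\setminus\{0,\pm1\}$. Then $m_\K(\alpha)>1$ under each of the following conditions:
\begin{enumerate}
\item[(i)] $[\K:\Q(\alpha^2)]\le s-2t$, which always holds if $\K=\Q(\alpha)$;
\item[(ii)] the degree of $\alpha^2$ is at most $2$ or at least $2100$;
\item[(iii)] $t\le0.45s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\beta=\alpha^2$ have degree $d$ and conjugates $\theta_i$, labelled as above. Among the $n/d$ embeddings of $\K$ that send $\beta$ to $\theta_i$, let $\phi_i\in[0,1]$ be the proportion of real ones. Then $\phi_i=0$ unless $\theta_i>0$, and $\sum\phi_i=y$, where $y=sd/n$. Hence $l\ge y>d/2$. Also,
\begin{equation}\label{eq:red}
\frac{2d}n\bigl(\|\alpha\|_\K^2-s-t\bigr)=\sum_{i=1}^d(1+\phi_i)(|\theta_i|-1).
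\end{equation}
We must show that this is positive. If $d=1$, this is clear, since $\beta\ge2$. If $d=2$, then $\theta_1>0$, $\theta_2>1$ and $\theta_1+\theta_2\ge3$, so the sum is at least $1+\min\{0,\theta_1-1\}>0$.

Let $d\ge3$. For a given $y$, the sum in~\eqref{eq:red} is least when the weights $\phi_i$ are placed on the smallest positive conjugates. So it is at least $\Sigma(y)$.

Case (ii) now follows from~\eqref{eq:S1} and Lemma~\ref{lem:const}. So does case (i), because there
$$
y-\frac d2=\frac{d(s-2t)}{2n}\ge\frac12 .
$$
If $\K=\Q(\alpha)$, then either $n=d$, or $n=2d$ and the positive integer $s-2t$ is even. So the condition in (i) does hold for generators.

In case (iii) we have $y\ge y_0=10d/19$. For $d\ge19$ this gives $y-d/2\ge1/2$, and we conclude as before. Let $3\le d\le18$, and put
$$
k=\lfloor d/2\rfloor+1\le l,\qquad\delta=k-y_0\in(0,1),\qquad X=b_d+\kappa_d(k-d/2).
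$$
The function $\Sigma$ is positive on $[k,l]$ and linear on $[k-1,k]$. So it suffices to show that
$$
\Sigma(y_0)=\Sigma(k)-\delta(\theta_k-1)>0 .
$$
By Lemma~\ref{lem:const} and Table~\ref{tab:small}, we have $X\ge0.12$ and $\delta<1/2$ for odd $d$, and $X\ge0.47$ for even $d$. If $\theta_k<1.2$, then~\eqref{eq:S1} gives $\Sigma(y_0)\ge X-0.2\delta>0$.

Suppose that $\theta_k\ge1.2$. Convex combinations of the three bounds in Lemma~\ref{lem:real} give
$$
2\theta_k-A-H(\theta_k)-\delta(\theta_k-1)\ge-\chi_d,\qquad\chi_d=\max\{0.51\delta,\ 0.85\delta-0.17\}.
$$
So $\Sigma(y_0)\ge X+\varepsilon_d-\chi_d$ by~\eqref{eq:S2}. For $d\le9$ this is positive by Table~\ref{tab:small}. For $10\le d\le18$ it is positive because $\chi_d<0.11$ when $d$ is odd and $\chi_d<0.46$ when $d$ is even.
\end{proof}

Taking $\K=\Q(\alpha)$, we obtain the following.

\begin{cor}\label{cor:alpha}
If more than half of the conjugates of an algebraic integer $\alpha\ne0,\pm1$ are real, then $m(\alpha)>1$.
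\end{cor}

\begin{cor}\label{cor:K}
A number field $\K$ of signature $(s,t)$ has $m(\K)=1$, attained only at $\pm1$, in each of the following cases:
\begin{enumerate}
\item[(a)] $t\le0.45s$;
\item[(b)] $t<s/2$, and $\K$ has no proper subfield of degree $d$ with $3\le d<2100$.
\end{enumerate}
Moreover, only finitely many algebraic integers $\alpha$ satisfy $m_\K(\alpha)\le1$ for some field $\K\ni\alpha$ with $t<s/2$.
\end{cor}

\begin{proof}
Case (a) is Theorem~\ref{thm:main}(iii). In case (b), every $\alpha\in\Z_\K\setminus\{0,\pm1\}$ satisfies (i) or (ii). If $t<s/2$ and $m_\K(\alpha)\le1$, then $\alpha^2$ has degree $d<2100$ by (ii), and $\sum|\theta_i|\le2d$ by~\eqref{eq:red}. Only finitely many algebraic integers satisfy these two bounds.
\end{proof}

The roots of $x^4+x^2-1$ show that neither Corollary~\ref{cor:alpha} nor Corollary~\ref{cor:K}(b) extends to $t=s/2$.

\section{Numerical tables}

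Table~\ref{tab:pot} is computed from~\eqref{eq:Uint} and~\eqref{eq:H0} at the points $x_j=f(p)$. The limits $p\to v$ and $p\to1$ in~\eqref{eq:H0} also give
$$
U_0(0)=0.1496753,\qquad U_0(\xi)=0.2164045,\qquad U_0'(\xi)=0.0898985 .
$$

\begin{table}[ht]
\centering
\begin{tabular}{|c|r|r|r|r|}
\hline
 & $x_1$ & $x_2$ & $x_3$ & $x_4$\\ \hline
$p$ & $0.86$ & $1.5$ & $1.8$ & $2.3$\\
$x$ & $0.5482389$ & $1.301700$ & $1.624473$ & $2.173309$\\ \hline
$U_0$ & $0.2000625$ & $0.266377$ & $0.292839$ & $0.334544$\\
$U_1$ & $-0.593288$ & $-0.073792$ & $0.015701$ & $0.117594$\\
$U_2$ & $-0.006723$ & $-0.083997$ & $-0.033474$ & $-0.004629$\\
$H$ & $-1.308371$ & $0.197721$ & $0.785920$ & $1.447460$\\ \hline
$U_0'$ & $0.0910451$ & $0.08407$ & $0.07982$ & $0.07215$\\
$U_1'$ & $0.11169$ & $0.33703$ & $0.23113$ & $0.15147$\\
$U_2'$ & $-0.03453$ & $-0.04263$ & $0.09683$ & $0.03192$\\
$H'$ & $2.00005$ & $1.99936$ & $1.49569$ & $0.99977$\\ \hline
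\end{tabular}
\medskip
\caption{Values of the potentials and their derivatives}\label{tab:pot}
\end{table}

Table~\ref{tab:small} gives lower bounds for $\lambda_d$, $b_d$, $\kappa_d$ and $\varepsilon_d$, and upper bounds for $\chi_d$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|r|r|r|r|r|r|r|}
\hline
$d$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$\\ \hline
$\lambda_d$ & $1.2972$ & $1.6465$ & $1.6828$ & $1.9063$ & $2.0930$ & $1.7782$ & $1.7408$\\
$b_d$ & $-0.190$ & $-0.161$ & $-0.187$ & $-0.168$ & $-0.153$ & $-0.237$ & $-0.262$\\
$\kappa_d$ & $0.701$ & $0.722$ & $0.736$ & $0.746$ & $0.754$ & $0.760$ & $0.764$\\
$\varepsilon_d$ & $0.058$ & $0.044$ & $0.036$ & $0.030$ & $0.026$ & $0.023$ & $0.020$\\
$\chi_d$ & $0.215$ & $0.591$ & $0.188$ & $0.546$ & $0.162$ & $0.502$ & $0.135$\\ \hline
\end{tabular}
\medskip
\caption{The constants in small degrees}\label{tab:small}
\end{table}

\section{Concluding questions}

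\begin{quest}
Is $m(\K)=1$ for every number field with $t<s/2$?
\end{quest}

By Theorem~\ref{thm:main}, a counterexample $\alpha\in\K$ must have $t>0.45s$ and $s-2t<n/d$, where the degree $d$ of $\alpha^2$ satisfies $3\le d<2100$. So the question concerns finitely many algebraic integers, but there are far too many of them for a direct search.

\begin{quest}
Is every algebraic integer $\alpha$ with exactly half of its conjugates real and with $m(\alpha)<1$ a root of $Q_2(x^2)Q_4(x^2)$?
\end{quest}

\end{document}
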